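\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\BB{{\mathbb B}}
\def\EE{{\mathbb E}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\fu{{\mathfrak u}}
\def\fh{{\mathfrak h}}
\def\ve{\varepsilon}
\def\SL{\operatorname{SL}}
\def\vol{\operatorname{vol}}
\def\Cov{\operatorname{Cov}}

\title[Extreme events for general unipotent groups]{Extreme value laws for general unipotent groups on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

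\begin{abstract}
Marklof, Str\"ombergsson and Yu proved an extreme value law for one family of abelian unipotent actions on the space of lattices. We consider every connected unipotent subgroup of $\SL(n,\RR)$, $n\geq3$. We find the centring for the deepest cusp excursion in a ball and prove tightness. We show that the maximum of the centred excursion, over any range of radii whose ratio tends to infinity, has a Gumbel limit. For a single ball we prove convergence for a class of groups containing all horospherical subgroups; for the other groups this remains open. For the actions of Marklof, Str\"ombergsson and Yu, we replace their two-sided bound on the lower tail by an asymptotic formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

Fix $n\geq3$, and put $G=\SL(n,\RR)$, $\Gamma=\SL(n,\ZZ)$ and $\cX=\Gamma\backslash G$, with invariant probability measure $\mu$. We identify $x=\Gamma g$ with the lattice of row vectors $\ZZ^ng$. Given a norm $\|\cdot\|$ on $\RR^n$ with closed unit ball $\BB$, let $\alpha(x)$ be the reciprocal of the length of a shortest non-zero vector of $x$. For $A\subset\RR^n$ we write
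\[
\omega(A)=\frac{\vol(A)}{2\zeta(n)},\qquad \cH(A)=\{x\in\cX: x\text{ has a primitive point in }A\}.
\]

Let $U\neq\{1\}$ be a connected unipotent subgroup of $G$. Choose a norm on its Lie algebra $\fu$, and let $|u|$ be the distance from $u$ to the identity in the associated left-invariant Finsler metric. If $U$ is abelian, then $|\exp N|$ is just the norm of $N$. Set $U_T=\{u:|u|\leq T\}$ and
\[
M_T(x)=\sup_{u\in U_T}\log\alpha(xu),\qquad V(T)=\omega(\BB U_T),\qquad r=\sum_{j\geq1}\max_{v\in\RR^n}\dim(v\fu^j),
\]
where $\fu^1=\fu$ and $\fu^{j+1}=[\fu,\fu^j]$. For abelian $U$, the integer $r$ is the dimension of a generic orbit in $\RR^n$.

Marklof, Str\"ombergsson and Yu \cite{MSY} consider the rank-$k$ action
\begin{equation}\label{MSYaction}
(\xi,z,y)\,U(s)=(\xi-ys,z,y),\qquad s,\xi\in\RR^k,\ z\in\RR^m,\ y\in\RR,\quad n=k+m+1.
\end{equation}
They prove that $M_T-\frac kn\log T$ has a limit distribution, determine the leading term of its upper tail and the order of magnitude of its lower tail, and ask about more general unipotent actions.

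We call $U$ \emph{flat} if there is a decomposition $\RR^n=E_0\oplus E_1\oplus E_2\oplus\cdots$ such that
\begin{itemize}
\item the Lie algebra $\fu$ is generated by elements $N$ with $E_jN\subset E_{j+1}$ for all $j$;
\item $v\fu=E_+:=\bigoplus_{j\geq1}E_j$ for some $v\in E_0$.
\end{itemize}
The group \eqref{MSYaction} is flat. So is every horospherical subgroup of $G$, abelian or not, and so is the unipotent radical of the Siegel parabolic in the symplectic group.

\begin{thm}\label{thm1}
Let $U\neq\{1\}$ be any connected unipotent subgroup of $G$.
\begin{enumerate}
\item[(i)] We have $V(T)\asymp T^r$ for $T\geq1$. If $U$ is abelian or flat, then $V(T)\sim\kappa T^r$ with $\kappa>0$ as in \eqref{kappa} or Proposition \ref{propFlat}.
\item[(ii)] Every sequence $T\to\infty$ has a subsequence along which
\[
\lambda\big\{x:M_T(x)>Y+\tfrac1n\log V(T)\big\}\to\int_Y^\infty\eta(y)\,dy
\]
for all $Y\in\RR$ and all probability measures $\lambda\ll\mu$. Here $\eta$ is a probability density, independent of $\lambda$, with
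\[
\frac1{1+e^{nY}}\leq\int_Y^\infty\eta(y)\,dy\leq e^{-nY}.
\]
\item[(iii)] If $U$ is flat, no subsequence is needed. With the compact set $\cC$ of Proposition \ref{propFlat},
\begin{equation}\label{flatlaw}
\lim_{T\to\infty}\lambda\big\{x:M_T(x)>Y+\tfrac rn\log T\big\}=\mu\big(\cH(e^{-Y}\cC)\big).
\end{equation}
\end{enumerate}
\end{thm}

If the radius may vary in a window, however slowly the window grows, there is a limit law for every $U$, and it is always of the same type.

\begin{thm}\label{thm2}
Let $U\neq\{1\}$ be any connected unipotent subgroup of $G$, and let $\lambda\ll\mu$ be a probability measure. Suppose $S=S(T)\geq1$ and $T/S\to\infty$. Then, for all $Y\in\RR$,
\[
\lim_{T\to\infty}\lambda\Big\{x:\sup_{S\leq t\leq T}\big(M_t(x)-\tfrac1n\log V(t)\big)\leq Y+\tfrac1n\log\log\tfrac TS\Big\}=\exp(-re^{-nY}).
\]
Here $V$ may be replaced by any positive non-decreasing function asymptotic to it.
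\end{thm}

\begin{remark}
Take $S=1$ and any unipotent action $s\mapsto U(s)$ of $\RR^k$. The theorem then says that
\[
\sup_{|s|\leq T}\Big(\log\alpha(xU(s))-\tfrac rn\log\max(1,|s|)\Big)-\tfrac1n\log\log T
\]
has the limiting distribution function $\exp(-r\kappa e^{-nY})$. This is an analogue of the Darling--Erd\H os theorem for random walks \cite{DE}.
\end{remark}

Our last result concerns the action \eqref{MSYaction}. Let $\cW\subset\RR^{m+1}$ be the projection of $\BB$ to the coordinates $(z,y)$, and put
\[
h=\max\{y:(z,y)\in\cW\},\qquad \cW_0=\{z:(z,0)\in\cW\}.
\]
Let $|\cdot|_*$ be dual to the norm $|\cdot|$ on $\RR^k$. For $|a|_*<1$ set $\cK_a=\{\xi:|\xi|\leq1+a\cdot\xi\}$. For $b\in\RR^m$, let $p(a,b)$ be the probability that a Haar-random unimodular lattice in $\RR^{k+m}$ has no non-zero point in
\[
\{(\xi,z):z\in\cW_0,\ \xi\in(b\cdot z)\cK_a\}.
\]
If $k=1$, we take $|\cdot|$ to be the absolute value; any other norm merely rescales $T$.

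\begin{thm}\label{thm3}
For the action \eqref{MSYaction}, as $Y\to-\infty$,
\[
\lim_{T\to\infty}\lambda\big\{x:M_T(x)\leq Y+\tfrac kn\log T\big\}\sim C\,e^{-\frac{n(n-1)}k|Y|}\cdot
\begin{cases}1&\text{if }k\geq2,\\ (n|Y|)^m&\text{if }k=1,\end{cases}
\]
with $0<C<\infty$. If $k\geq2$, then, with $d=n+m/k$,
\begin{equation}\label{Ck}
C=\frac1{\zeta(n)\,d\,h^d}\int_{|a|_*<1}\int_{\RR^m}\frac{p(a,b)}{(1+|a|_*)^d}\,db\,da.
\end{equation}
For $m=0$ this means $C=\vol\{|a|_*\leq1\}/(2^kn\zeta(n)h^n)$. If $k=1$, then $C=\gamma_m(e_{m+1},\cW)$. Here, for a unit vector $\theta$ and a symmetric convex body $\cK$ in a Euclidean space of dimension $m+1$, with $h=\max_{v\in\cK}\theta\cdot v$,
\begin{equation}\label{C1}
\gamma_0(\theta,\cK)=\frac1{2\zeta(2)h^2},\qquad
\gamma_m(\theta,\cK)=\frac{\int\gamma_{m-1}(\theta',\cK\cap\theta^\perp)\,d\theta'}{2m(m+1)^2\zeta(m+2)\,h^{2m+2}},
\end{equation}
and the integral is with respect to surface measure on the unit sphere of $\theta^\perp$.
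\end{thm}

\begin{remark}
For $k=1$ and the Euclidean norm, \eqref{C1} gives
\[
C=\frac{v_1\cdots v_m}{2^{m+1}((m+1)!)^2\,\zeta(2)\cdots\zeta(n)},
\]
where $v_j$ is the volume of the unit ball in $\RR^j$. For $n=3$ this is $1/(8\zeta(2)\zeta(3))$.
\end{remark}

\begin{remark}
The hypothesis $T/S\to\infty$ in Theorem \ref{thm2} cannot be dropped. If $T/S$ is bounded, the supremum is at most $M_T-\frac1n\log V(T)+O(1)$. For the action \eqref{MSYaction}, its lower tail therefore decays at most exponentially, and no limit is Gumbel.
\end{remark}

\begin{remark}
We do \emph{not} prove that the subsequential limits in Theorem \ref{thm1}(ii) coincide when $U$ is not flat. This case includes all flows $\exp(sN)$ with $\operatorname{rank}N\geq2$, for which we expect the limit $1-\exp(-e^{-nY})$. For the regular unipotent flow in dimension three, $\BB U_T$ is a thin neighbourhood of part of a quadratic cone, so the question is one of Poisson statistics for small values of a random ternary form. For large $n$, the estimates of Schmidt \cite{Schmidt} and Klartag \cite{Klartag} put every subsequential limit within $O(e^{-cn})$ of the Gumbel law.
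\end{remark}

The extreme value law for $n=2$ is due to Kirsebom and Mallahi-Karai \cite{KM}, and Marklof and Pollicott \cite{MP} extended it to hyperbolic surfaces by means of a surface of section. The logarithm law for unipotent flows was proved by Athreya and Margulis \cite{AM}; see also \cite{KY}. The bounds in Theorem \ref{thm1}(ii) follow their idea of applying Rogers' formula to the set swept out by a ball, and part (iii) extends the rescaling argument of \cite{KM,MSY}. Poisson limits for cusp excursions are known for diagonal actions \cite{BG,DFL}, where they are derived from quantitative mixing of all orders. The proof of Theorem \ref{thm2} has the shape of a Chen--Stein argument \cite{Chen}, but obtains the necessary independence from second moments alone.

Section \ref{secSurface} constructs a section from the points of closest approach to the origin. Section \ref{secHit} treats its hitting times, and Section \ref{secEntry} compares them with entry times to the cusp. The lower tail is computed in Section \ref{secTail}. There we slice lattices by hyperplanes, as in \cite{MS,Str,MSY}. The proofs are completed in Section \ref{secEVL}.

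\section{Surface of section}\label{secSurface}

Each orbit $vU\subset\RR^n$ is closed and homeomorphic to $H\backslash U$, where the stabiliser $H$ of $v$ is connected \cite[\S3.1]{CG}. The orbit carries a $U$-invariant Radon measure $\sigma$, unique up to scaling. It also carries the length metric $d(v,v')=\min\{|u|:vu=v'\}$, whose closed balls are the sets $vU_t$. The second estimate below is a large-scale version of the volume formula in \cite{NSW}.

\begin{lem}\label{lemOrbit}
Suppose $vU\neq\{v\}$. With $\beta>0$ and implied constants independent of $v$,
\begin{align}
\sigma(vU_{(1+\ve)t})&\leq(1+O(\ve^\beta))\,\sigma(vU_t)&&(t>0,\ 0<\ve\leq1),\label{annular}\\
\sigma(vU_t)&\asymp P_v(t)&&(t\geq1),\label{poly}\\
\vol_U\{u\in U_R:vu\in wU_t\}&\ll(t/R)\vol_U(U_R)&&(w\in vU,\ 1\leq t\leq R).\label{spread}
\end{align}
Here $P_v$ is a polynomial of degree $\sum_j\dim(v\fu^j)$, with non-negative coefficients and $P_v(0)=0$.
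\end{lem}

\begin{proof}
Choose a basis $X_i$ of $\fu$ and integers $d_i\geq1$ such that $\fu^j$ is spanned by the $X_i$ with $d_i\geq j$. Put $\Pi_t=\{\sum c_iX_i:|c_i|\leq t^{d_i}\}$. By Guivarc'h's theorem \cite{Gui}, there is $c>1$ such that
\begin{equation}\label{box}
\exp\Pi_{t/c}\subset U_t\subset\exp\Pi_{ct}\qquad(t\geq1).
\end{equation}
Thus Haar measure on $U$ is doubling at large scales, as it clearly is at small scales. Hence $U_{2t}$ is covered by $O(1)$ left translates of $U_t$ and, taking inverses, by $O(1)$ right translates. Since $\sigma$ is invariant, $\sigma(vU_{2t})\ll\sigma(vU_t)$. In a length space with a doubling measure, \eqref{annular} holds with constants depending only on the doubling constant \cite[Corollary 2.2]{Buckley}.

Normalise Haar measure on $H$ so that $\vol_U$ is the integral against $\sigma$ of the measures $\vol_H$ on the cosets $Hu$. For $u\in U_t$ we have $Hu\cap U_t\subset(H\cap U_{2t})u$ and $(H\cap U_t)u\subset U_{2t}$. Therefore
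\begin{equation}\label{fibre}
\frac{\vol_U(U_t)}{\vol_H(H\cap U_{2t})}\leq\sigma(vU_t)\leq\frac{\vol_U(U_{2t})}{\vol_H(H\cap U_t)}.
\end{equation}
The exponential map takes Lebesgue measure to Haar measure, both for $U$ and for $H=\exp\fh$. So \eqref{box} gives $\sigma(vU_t)\asymp\vol(\Pi_t)/\vol(\fh\cap\Pi_t)$. The argument for \eqref{fibre}, applied in the additive group $\fu$, shows that this ratio is comparable to the volume of the image of $\Pi_t$ in $\fu/\fh\simeq v\fu$. That image is a sum of segments, and its volume is
\[
P_v(t)=\mathrm{const}\cdot\sum_{\#I=\dim v\fu}\Big\|\bigwedge_{i\in I}vX_i\Big\|_2\;t^{\sum_{i\in I}d_i}.
\]
If the $vX_i$, $i\in I$, are independent, then at most $\dim(v\fu^j)$ of these indices have $d_i\geq j$. Selecting indices greedily in order of decreasing $d_i$ achieves equality for all $j$. This gives the degree, and proves \eqref{poly}.

If the set in \eqref{spread} is non-empty, then $wU_R\subset vU_{3R}$. By \eqref{fibre} and doubling, its measure is at most
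\[
\sigma(wU_t)\vol_H(H\cap U_{2R})\ll\frac{\sigma(wU_t)}{\sigma(wU_R)}\vol_U(U_R).
\]
Finally, $P_w(t)\leq(t/R)P_w(R)$.
\end{proof}

Since $U$ is unipotent, it preserves a non-zero linear form $\ell$ on $\RR^n$. We discard the null set $\{\ell=0\}$. If $\ell(v)>0$, let $\pi(v)$ be the lexicographically first point of minimal norm in $vU$. If $\ell(v)<0$, put $\pi(v)=-\pi(-v)$. The map $\pi$ is Borel and commutes with non-zero scalars, and its fibres are the orbits. Its image $\Sigma$ is our section. Define
\[
\delta(v)=\|\pi(v)\|,\qquad\tau(v)=d(v,\pi(v)).
\]
For real $c\neq0$ and $u\in U$,
\begin{equation}\label{taudelta}
\delta(cvu)=|c|\,\delta(v),\qquad\tau(cv)=\tau(v),\qquad|\tau(vu)-\tau(v)|\leq|u|.
\end{equation}
Put $W(t)=\omega\{\tau\leq t,\ \delta\leq1\}$. Then $W(t)\leq V(t)<\infty$, and by homogeneity
\begin{equation}\label{joint}
\omega\{\tau\leq t,\ \delta\leq\rho\}=\rho^nW(t).
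\end{equation}

Disintegrate $\omega$ over $\pi$ as $\omega=\int_\Sigma\sigma_w\,d\nu(w)$. Since $\omega$ is $U$-invariant, almost every $\sigma_w$ is an invariant measure on $wU$. Thus
\[
W(t)=\int_{\|w\|\leq1}\sigma_w(wU_t)\,d\nu(w).
\]
We have $\deg P_w\leq r$, with equality on a non-empty Zariski open $U$-invariant set. So Lemma \ref{lemOrbit} yields
\begin{equation}\label{Wprops}
W(t)\asymp t^r\quad(t\geq1),\qquad W((1+\ve)t)\leq(1+O(\ve^\beta))W(t)\quad(t>0,\ 0<\ve\leq1).
\end{equation}
In particular $W$ is continuous. If $U$ is abelian, then $wU_t$ is a ball in the normed space $\fu/\fh$, which has dimension $r$ for almost every $w$. In this case $W(t)=\kappa t^r$, with
\begin{equation}\label{kappa}
\kappa=\int_\BB\frac{\sigma_{\pi(v)}(vU_1)}{\sigma_{\pi(v)}(\BB\cap vU)}\,d\omega(v).
\end{equation}

\section{Hitting time statistics}\label{secHit}

For an even function $f\in L^1\cap L^2(\RR^n)$, let $\widehat f(x)=\frac12\sum f(v)$, summed over the primitive vectors of $x$. We write $\EE$ and $\Cov$ for mean and covariance under $\mu$. The formulas of Siegel \cite{Siegel} and Rogers \cite{Rogers}, the second valid for $n\geq3$, read
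\begin{equation}\label{SR}
\EE\widehat f=\int f\,d\omega,\qquad\Cov(\widehat f_1,\widehat f_2)=\int f_1f_2\,d\omega.
\end{equation}
For a symmetric set $A$ put $\cN_A=\widehat{1_A}$. By the Markov and Cauchy--Schwarz inequalities,
\begin{equation}\label{basic}
\frac{\omega(A)}{1+\omega(A)}\leq\mu(\cH(A))\leq\omega(A),\qquad\mu\big(\cH(A)\triangle\cH(A')\big)\leq\omega(A\triangle A').
\end{equation}
The following principle is standard; compare \cite{Zw}.

\begin{lem}\label{lemChange}
Let $A_i$ be symmetric Borel sets with $\omega(A_i\triangle A_iu)\to0$ for every $u\in U$. Then $\lambda(\cH(A_i))-\mu(\cH(A_i))\to0$ for every probability measure $\lambda\ll\mu$.
\end{lem}

\begin{proof}
By \eqref{basic}, every weak-$*$ limit point of $1_{\cH(A_i)}-\mu(\cH(A_i))$ in $L^\infty(\mu)$ is $U$-invariant, and it has mean zero. Since $U$ acts ergodically \cite{Moore}, it vanishes.
\end{proof}

A vector $v$ of the lattice $x$ hits $\Sigma$ after time $\tau(v)$, and its length is then $\delta(v)$. Fix $Y$, let $S$ be as in Theorem \ref{thm2}, and put
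\[
\Delta=\frac{e^{-nY}}{\log(T/S)},\qquad A(t,t')=\{v:t\leq\tau(v)<t',\ \delta(v)^nW(\tau(v))\leq\Delta\}.
\]
By \eqref{joint} and \eqref{Wprops}, for $1\leq t\leq t'$,
\begin{equation}\label{volA}
\omega(A(t,t'))=\Delta\log\frac{W(t')}{W(t)}=\Delta\big(r\log(t'/t)+O(1)\big).
\end{equation}

\begin{prop}\label{propPoisson}
For every probability measure $\lambda\ll\mu$,
\[
\lim_{T\to\infty}\lambda\{\cN_{A(S,T)}=0\}=\exp(-re^{-nY}).
\]
\end{prop}

\begin{proof}
We first show that late hits are almost unaffected by short moves:
\begin{equation}\label{almostinv}
\omega\big(A(t,T)\,\triangle\,A(t,T)u\big)\ll_Y\ve^\beta\qquad(S\leq t\leq T,\ |u|\leq\ve t,\ \ve\leq\tfrac12).
\end{equation}
By \eqref{taudelta} and \eqref{Wprops}, both sets lie in
\[
\{(1-\ve)t\leq\tau\leq(1+\ve)T,\ \delta^nW(\tau)\leq(1+O(\ve^\beta))\Delta\}.
\]
By \eqref{joint} and \eqref{Wprops}, the measure of this set exceeds their common measure by $O_Y(\ve^\beta)$. This proves \eqref{almostinv}.

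Fix an integer $J>re^{-nY}$, and put $p=re^{-nY}/J$, $L=(T/S)^{1/J}$ and $t_j=SL^j$. Note that $L\to\infty$. For $0\leq j<J$, let $A_j=A(t_j,t_{j+1})$ and $\cN_j=\cN_{A_j}$, and let $F_j$ be the indicator of $\{\cN_{A(t_j,T)}=0\}$. For $j\geq J$ put $\cN_j=0$ and $F_j=1$. The sets $A_j$ are disjoint, and $\omega(A_j)\to p$ by \eqref{volA}.

The key claim is that
\begin{equation}\label{decouple}
\Cov(F_{j+2},\cN_j)\to0\qquad(T\to\infty).
\end{equation}
We may assume $j+2<J$. Put $R=t_{j+1}L^{1/2}=t_{j+2}L^{-1/2}$. By \eqref{basic} and \eqref{almostinv}, the function $x\mapsto F_{j+2}(xu)-F_{j+2}(x)$ tends to zero in $L^2(\mu)$, uniformly for $u\in U_R$. As $\mu$ is invariant and $\cN_j$ has bounded variance,
\[
\Cov(F_{j+2},\cN_j)=\Cov\big(F_{j+2}(\cdot\,u),\cN_j(\cdot\,u)\big)=\Cov\big(F_{j+2},\cN_j(\cdot\,u)\big)+o(1),
\]
uniformly for $u\in U_R$. Average over $u\in U_R$. The average of $\cN_j(\cdot\,u)$ is $\widehat f$, where $f(v)$ is the proportion of $u\in U_R$ with $vu\in A_j$. Such $u$ satisfy $vu\in\pi(v)U_{t_{j+1}}$, so $f\ll L^{-1/2}$ almost everywhere by \eqref{spread}. Also $\int f\,d\omega=\omega(A_j)$. By \eqref{SR}, the variance of $\widehat f$ is
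\[
\int f^2\,d\omega\ll L^{-1/2}\omega(A_j)\to0.
\]
Now \eqref{decouple} follows from the Cauchy--Schwarz inequality.

We have $F_j=F_{j+1}1_{\{\cN_j=0\}}$, and
\[
0\leq1_{\{\cN_j=0\}}-(1-\cN_j)\leq\tfrac12\cN_j(\cN_j-1),\qquad0\leq F_{j+2}-F_{j+1}\leq\cN_{j+1}.
\]
By \eqref{SR}, both $\EE\,\cN_j(\cN_j-1)$ and $\EE\,\cN_j\cN_{j+1}$ are at most $p^2+o(1)$. Together with \eqref{decouple}, this gives
\[
\EE F_j=\EE F_{j+1}-\EE(F_{j+2}\cN_j)+O(p^2)+o(1)=(1-p)\,\EE F_{j+1}+O(p^2)+o(1),
\]
with absolute constants in $O(p^2)$. Hence $\EE F_0=(1-p)^J+O(Jp^2)+o(1)$. Letting $T\to\infty$ and then $J\to\infty$ proves the proposition for $\lambda=\mu$.

Finally fix $u\in U$. Since $t_1\to\infty$, \eqref{almostinv} shows that $\omega(A(S,T)\triangle A(S,T)u)\leq2p+o(1)$. As $J$ is arbitrary, Lemma \ref{lemChange} applies.
\end{proof}

\section{Entry times to a cuspidal neighbourhood}\label{secEntry}

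Put $\cT_t=\BB U_t$. This set is compact, symmetric and star-shaped. Since $U_t=U_t^{-1}$,
\begin{equation}\label{entry}
M_t(x)\geq y\iff x\in\cH(e^{-y}\cT_t).
\end{equation}

\subsection{Comparison with hitting times}

\begin{lem}\label{lemVW}
We have $V(t)\sim W(t)$ as $t\to\infty$.
\end{lem}

\begin{proof}
For $w\in\Sigma\cap\BB$ put $D_w=\BB\cap wU$. Then
\[
V(t)-W(t)=\int_{\|w\|\leq1}\big(\sigma_w(D_wU_t)-\sigma_w(wU_t)\big)\,d\nu(w).
\]
The set $D_w$ is compact, so $D_w\subset wU_c$ for some $c=c(w)$. By \eqref{annular} and \eqref{poly}, the integrand is $o(t^r)$ for almost every $w$.

To dominate it, choose a maximal set of points $v_i\in D_w$ at mutual distances greater than $2$. The balls $v_iU_1$ are disjoint, and the balls $v_iU_{t+2}$ cover $D_wU_t$. So \eqref{poly} gives $\sigma_w(D_wU_t)\ll t^r\sigma_w(D_wU_1)$ for $t\geq1$, uniformly in $w$. The integral of $\sigma_w(D_wU_1)$ is $V(1)<\infty$. Hence $V(t)-W(t)=o(t^r)$, and \eqref{Wprops} completes the proof.
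\end{proof}

\begin{lem}\label{lemUnion}
In the notation of Section \ref{secHit}, let
\[
\cS=\bigcup_{S\leq t\leq T}(\Delta/W(t))^{1/n}\,\cT_t.
\]
Then $A(S,T)\subset\cS$, and $\omega(\cS\setminus A(S,T))\to0$ as $T\to\infty$.
\end{lem}

\begin{proof}
The inclusion holds because $v\in\delta(v)\cT_{\tau(v)}$. By \eqref{volA}, it remains to show that $\limsup\omega(\cS)\leq re^{-nY}$.

Fix $\theta>1$. Put $t_0=S$, and choose $t_j$ with $W(t_j)=\theta^jW(S)$. The first $J$ with $t_J\geq T$ is $r\log(T/S)/\log\theta+O_\theta(1)$. The sets $B_j=(\Delta/W(t_{j-1}))^{1/n}\cT_{t_j}$, $1\leq j\leq J$, cover $\cS$. We have $\omega(B_1)\ll_\theta\Delta$. For $j\geq2$, the set $B_{j-1}$ contains $(\Delta/W(t_{j-1}))^{1/n}\cT_{t_{j-1}}$, so
\[
\omega(B_j\setminus B_{j-1})\leq\Delta\,\frac{V(t_j)-V(t_{j-1})}{W(t_{j-1})}.
\]
By Lemma \ref{lemVW}, the fraction is bounded and tends to $\theta-1$ as $j\to\infty$, uniformly in $S\geq1$. Thus $\limsup\omega(\cS)\leq re^{-nY}(\theta-1)/\log\theta$. Let $\theta\to1$.
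\end{proof}

\subsection{Flat groups}

Suppose $U$ is flat, and let $a_T$ act on $E_j$ as multiplication by $T^j$. The Lie algebra $\fu$ is graded and generated in degree one, and $u\mapsto a_T^{-1}ua_T$ is the corresponding dilation. By Pansu's theorem \cite{Pansu,Breuillard}, there is a Carnot--Carath\'eodory norm $|\cdot|_\infty$ on $U$ such that
\[
|a_T^{-1}ua_T|_\infty=T|u|_\infty,\qquad|u|/|u|_\infty\to1\quad(u\to\infty).
\]
It is continuous and proper, and it equals $|\cdot|$ if $U$ is abelian. Put $\Omega_\rho=\{u:|u|_\infty\leq\rho\}$, and let $\cW$ be the projection of $\BB$ to $E_0$ along $E_+$.

\begin{prop}\label{propFlat}
The set $\cC=\cW\Omega_1$ satisfies $\omega(\cT_Ta_T^{-1}\triangle\cC)\to0$ as $T\to\infty$. Moreover $\det a_T=T^r$, and $V(T)\sim\kappa T^r$ with $\kappa=\omega(\cC)>0$.
\end{prop}

\begin{proof}
We have $\cT_Ta_T^{-1}=(\BB a_T^{-1})(a_TU_Ta_T^{-1})$. For any $\ve>0$ and large $T$, the second factor lies between $\Omega_{1-\ve}$ and $\Omega_{1+\ve}$. The first tends to $\cW$ in the Hausdorff metric. Hence $\omega(\cT_Ta_T^{-1}\setminus\cC)\to0$.

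Call $w\in E_0$ regular if $w\fu=E_+$. Almost every $w$ is regular, and for such $w$ the map $u\mapsto wu$ from $U$ to $w+E_+$ is a submersion. By Fubini's theorem, $\omega(\cC)>0$. Also $\cW\Omega_\rho=\cC a_\rho$, whose measure tends to $\omega(\cC)$ as $\rho\uparrow1$. So almost every $v\in\cC$ has the form $wu$, with $w\in\cW$ regular and $|u|_\infty<1$.

For such $v$, choose $b\in\BB$ projecting to $w$. Then $ba_T^{-1}\to w$ within $w+E_+$, so $ba_T^{-1}=wu_T$ with $u_T\to1$. Therefore $v=(ba_T^{-1})(u_T^{-1}u)\in\cT_Ta_T^{-1}$ for large $T$. This proves the convergence, and hence $V(T)\sim\omega(\cC)\det a_T$. As $\det a_T$ is a power of $T$ and $V(T)\asymp T^r$, the exponent is $r$.
\end{proof}

\section{Tail estimates}\label{secTail}

In this section $n=k+m+1\geq2$, the set $\cW\subset\RR^{m+1}$ is any symmetric convex body, and the norm on $\RR^m$ is Euclidean. Put
\[
\cC_X=\{(\xi,z,y):|\xi|\leq X|y|,\ (z,y)\in\cW\}.
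\]
A lattice \emph{avoids} a set if they have no non-zero point in common. Let $\Psi(X)$ be the probability that a $\mu$-random lattice avoids $\cC_X$. We write $\Psi_m$ for $\Psi$ in the \emph{standard case} $\cW=\{|z|\leq1,\ |y|\leq1\}$. Set
\[
\phi_m(X)=(1+X)^{-k-m}\cdot\begin{cases}1&\text{if }k\geq2,\\(\log(2+X))^m&\text{if }k=1.\end{cases}
\]

\begin{prop}\label{propTail}
As $X\to\infty$, we have $\Psi(X)\sim C\phi_m(X)$, with $C$ as in \eqref{Ck} and \eqref{C1}.
\end{prop}

We use two classical facts. For $w\neq0$, let $L_w$ be a Haar-random lattice in $w^\perp$ of Euclidean covolume $\|w\|_2$. The first fact is that, for measurable $f\geq0$,
\begin{equation}\label{slice}
\int_\cX\ \sum_{w\in\Lambda^*\text{ primitive}}f(w,\Lambda\cap w^\perp)\,d\mu(\Lambda)=\frac1{\zeta(n)}\int_{\RR^n}\EE f(w,L_w)\,dw,
\end{equation}
where $\Lambda^*$ is the dual lattice. This is the decomposition of Haar measure recalled in \cite[\S2]{MSY}, applied to $\Lambda^*$. The second is \emph{transference} \cite[Ch.~XI]{Cassels}. If a translate of a symmetric convex body $P$ is disjoint from a lattice $L$, then $L^*$ has a non-zero point in $cP^\circ$. Here $P^\circ$ is the polar body, and $c$ depends only on the dimension.

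Let $X\geq1$. We write dual vectors as $w=(a/X,b,c)$, so that $dw=X^{-k}da\,db\,dc$. We call $w$ \emph{$K$-short} if $|a|_*,|b|,|c|\leq K$. Put
\[
P_X=\{|\xi|\leq X,\ |z|\leq1,\ |y|\leq1\},\qquad q(w)=\mathbb P(L_w\text{ avoids }\cC_X),
\]
and
\begin{equation}\label{support}
\chi(w)=\max_{v\in\cC_X}|w\cdot v|=h(|a|_*+|c|)+O(|b|).
\end{equation}
The convex set $\cC_X^+=\cC_X\cap\{y\geq0\}$ contains a translate of $c_0P_X$ that misses the origin, with $c_0>0$ independent of $X$. Hence there is $K_0$ with the following two properties. Every lattice avoiding $\cC_X$ has a primitive $K_0$-short dual vector, and every $w$ with $\chi(w)\leq2$ is $K_0$-short.

\subsection{Upper bounds}

We first recover the upper bound of \cite{MSY}, in the local form that we need.

\begin{lem}\label{lemUpper}
We have $\Psi(X)\ll\phi_m(X)$. If $m\geq1$ and $w$ is $K$-short, then
\begin{equation}\label{qbound}
q(w)\ll_K\phi_{m-1}(X|b|).
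\end{equation}
For all $m\geq0$ and every measurable $D\subset\{(a,c):|a|_*,|c|\leq K\}$,
\begin{equation}\label{qint}
\int_{(a,c)\in D,\ |b|\leq K}q(w)\,dw\ll_K\vol(D)\,\phi_m(X).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $m$. The bound on $\Psi$ follows from \eqref{slice} and \eqref{qint} with $K=K_0$, and is trivial for $X<1$. For $m=0$, \eqref{qint} holds because $q\leq1$. For $m\geq1$ it follows from \eqref{qbound}, since
\[
X^{-k}\int_{|b|\leq K}\phi_{m-1}(X|b|)\,db\ll X^{-k-m}\int_0^{KX}t^{m-1}\phi_{m-1}(t)\,dt\ll_K\phi_m(X).
\]

It remains to prove \eqref{qbound}, and we may assume $b\neq0$. Write $z=z'+z_1b/|b|$ with $z'\perp b$, and put $B=\max(|b|,|c|)$. In the $(z_1,y)$-plane, let $e=(-c,|b|)/B$, and let $f$ be a signed coordinate vector with $w\cdot f=B$. Then $w\cdot e=0$ and $\det(e,f)=\pm1$. So
\begin{equation}\label{coords}
(\xi,z',s)\mapsto(\xi,z',0)+se-\frac{a\cdot\xi}{XB}f
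\end{equation}
parametrises $w^\perp$, and $L_w$ has covolume $B$ in these coordinates.

Suppose $|\xi|\leq X|b||s|/(2K)$. Then the coefficient of $f$ is at most $|b||s|/(2B)$ in absolute value. Consequently
\[
|y|\geq\frac{|b||s|}{2B}\geq\frac{|\xi|}X,\qquad|z_1|,|y|\leq\tfrac32|s|.
\]
Thus, for some $\rho>0$ depending only on $\cW$, the section $\cC_X\cap w^\perp$ contains
\begin{equation}\label{subset}
\{|\xi|\leq X|b||s|/(2K),\ |z'|\leq\rho,\ |s|\leq\rho\}.
\end{equation}
Divide $z'$ and $s$ by $\rho$, and scale $\xi$ so that the covolume becomes one. This turns \eqref{subset} into the standard set in dimension $n-1$, with parameter
\begin{equation}\label{tprime}
t'=(\rho^{k+m}/B)^{1/k}X|b|/(2K)\gg_KX|b|.
\end{equation}
Hence $q(w)\leq\Psi_{m-1}(t')\ll_K\phi_{m-1}(X|b|)$.
\end{proof}

\subsection{A second short dual vector}

Let $q_K(w)$ be the probability that $L_w$ avoids $\cC_X$ and also has a non-zero dual vector that is the restriction to $w^\perp$ of a $K$-short vector in $\RR^n$.

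\begin{lem}\label{lemSecond}
For fixed $K$, the integral of $q_K(w)$ over all $K$-short $w$ is $o(\phi_m(X))$.
\end{lem}

\begin{proof}
By \eqref{qint}, the region $|c|<\ve$ contributes $O_K(\ve\phi_m(X))$. We may therefore assume $|c|\geq\ve$, and allow constants to depend on $K$ and $\ve$.

If $m=0$, use $\xi$ as coordinate on $w^\perp$. The event requires a non-zero dual vector of length $O(1/X)$ for a lattice of covolume $|c|$. Its probability tends to zero uniformly, which suffices.

Let $m\geq1$ and $t=X|b|$. Now $B\asymp1$, so the scaling factors leading to \eqref{tprime} are $\asymp1$, and $t'\asymp t$. In the rescaled coordinates \eqref{coords}, the event gives a primitive dual vector whose $\xi$-component is $O(1/X)$ and whose other components are $O(1)$. The sublattice orthogonal to it avoids the standard set with parameter $t'$.

If $t'\geq1$, this vector is $O(1)$-short for the parameter $t'$, and its $a$-coordinate is $O(t'/X)$. We then apply \eqref{slice} and \eqref{qint} in dimension $n-1$. If $t'<1$, we apply Siegel's formula. In both cases
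\[
q_K(w)\ll X^{-k}(1+t)^k\phi_{m-1}(t).
\]
The required integral is therefore
\[
\ll X^{-2k-m}\int_0^{KX}t^{m-1}(1+t)^k\phi_{m-1}(t)\,dt.
\]
This is $O(X^{1-2k-m})$ if $k\geq2$, and $O(X^{-1-m}(\log X)^{m-1})$ if $k=1$. Both are $o(\phi_m(X))$.
\end{proof}

\begin{lem}\label{lemReduce}
Put $I(\rho)=\frac1{2\zeta(n)}\int_{\chi(w)<\rho}q(w)\,dw$. For fixed $0<\ve<1$,
\[
I(1)-o(\phi_m(X))\leq\Psi(X)\leq I(1+\ve)+o(\phi_m(X)).
\]
\end{lem}

\begin{proof}
By \eqref{slice}, $I(\rho)$ is the mean number of primitive pairs $\pm w\in\Lambda^*$ such that $\chi(w)<\rho$ and $\Lambda\cap w^\perp$ avoids $\cC_X$. If there is such a pair with $\rho=1$, then $\Lambda$ avoids $\cC_X$, because $w$ takes integer values on $\Lambda$. If there are several, each satisfies the event defining $q_{K_0}$. Lemma \ref{lemSecond} gives the lower bound.

Conversely, suppose $\Lambda$ avoids $\cC_X$, and let $w\in\Lambda^*$ be primitive and $K_0$-short. Either $w$ is counted in $I(1+\ve)$, or $\chi(w)\geq1+\ve$. In the second case, after changing the sign of $w$, there is $v_1\in\cC_X^+$ with $w\cdot v_1\geq1+\ve$. The form $w$ is $O(1)$ on $\cC_X$. Taking a convex combination of $0$, $v_1$ and the translate of $c_0P_X$, we find
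\[
v_2+c_1P_X\subset\cC_X^+,\qquad w\cdot v_2=1,\qquad c_1\gg\ve.
\]
The points of $\Lambda$ with $w\cdot v=1$ form a translate of $\Lambda\cap w^\perp$, and none lies in $v_2+c_1(P_X\cap w^\perp)$. The polar of $P_X\cap w^\perp$ consists of the restrictions of elements of $P_X^\circ$. By transference in $w^\perp$, the event defining $q_K$ therefore occurs, for some $K=K(\ve)\geq K_0$. Lemma \ref{lemSecond} gives the upper bound.
\end{proof}

\subsection{The main term}

\begin{proof}[Proof of Proposition \ref{propTail}]
By Lemma \ref{lemReduce}, it suffices to show that $I(\rho)\sim\rho^dC\phi_m(X)$ for $1\leq\rho<2$, where $d=n+m/k$. We restrict to $c>0$ and multiply by two. In the coordinates $(\xi,z)$ on $w^\perp$, the lattice $L_w$ has covolume $c$, and the section of $\cC_X$ is
\begin{equation}\label{section}
c|\xi|\leq|a\cdot\xi+Xb\cdot z|,\qquad\Big(z,-\frac{a\cdot\xi+Xb\cdot z}{cX}\Big)\in\cW.
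\end{equation}

Suppose first that $c\geq\ve$ and $|a|_*\geq c+\ve$. Choose $\xi_0$ with $|\xi_0|=1$ and $a\cdot\xi_0=|a|_*$. Then \eqref{section} contains a translate of $c_2\{|\xi|\leq X,\ |z|\leq1\}$ that misses the origin. It is centred at $(c_3X\xi_0,0)$, and $c_2,c_3>0$ are small constants depending on $\ve$. By transference, $q(w)=q_K(w)$ for some $K=K(\ve)$. Lemma \ref{lemSecond} and \eqref{qint} now show that the whole region $|a|_*\geq c$ contributes $o(\phi_m(X))$.

Next fix $(a,c)$ with $|a|_*<c$. The first condition in \eqref{section} is equivalent to $\xi\in(Xb\cdot z/c)\cK_{a/c}$. For bounded $z$, it forces the $y$-coordinate to be $O(|b|)$. As $b\to0$, the section therefore lies between the two sets
\begin{equation}\label{sandwich}
\{z\in(1\pm o(1))\cW_0,\ \xi\in(Xb\cdot z/c)\cK_{a/c}\},
\end{equation}
and $\chi(w)\to h(|a|_*+c)$ by \eqref{support}. Put
\[
D_\rho=\{(a,c):|a|_*<c,\ h(|a|_*+c)<\rho\}.
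\]

\emph{The case $k\geq2$ or $m=0$.} Substitute $b=b'/X$. For fixed $(a,b',c)$, scaling $\xi$ by $c^{-1/k}$ in \eqref{sandwich} and using Siegel's formula gives $q(w)\to p(a/c,c^{-1-1/k}b')$. If $m=0$, then $q(w)=1$, and we read $p$ and the integral over $b'$ as $1$. If $m\geq1$, then \eqref{qbound} provides the integrable majorant $\phi_{m-1}(|b'|)$. Thus
\[
X^{k+m}I(\rho)\to\frac1{\zeta(n)}\int_{D_\rho}\int_{\RR^m}p(a/c,c^{-1-1/k}b')\,db'\,da\,dc<\infty.
\]
Substitute $a=ca''$ and $b'=c^{1+1/k}b''$. The Jacobian is $c^{d-1}$, and integrating over $0<c<\rho/(h(1+|a''|_*))$ gives $\rho^dC$, with $C$ as in \eqref{Ck}. We have $C>0$, because $p(a,b)\to1$ as $b\to0$. For $m=0$ the integral is evaluated using
\[
\int_0^1ks^{k-1}(1+s)^{-k-1}\,ds=2^{-k}.
\]
For $k=1$, $m=0$, the result is $\gamma_0$.

\emph{The case $k=1$, $m\geq1$.} We use induction on $m$. Write $b=t\theta/X$ with $|\theta|=1$. By \eqref{qbound}, the ranges $t\leq1$ and $t\geq X$ contribute $O(\phi_m(X)/\log X)$. In the remaining range put $t=X^s$ with $0<s<1$, so that
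\[
dw=X^{-1-m}\,t^m\log X\;ds\,d\theta\,da\,dc,\qquad t^mq(w)\ll(\log X)^{m-1}.
\]
Fix $(s,\theta,a,c)$ with $|a|<c$. Then $t\to\infty$ and $b\to0$. The interval $\cK_{a/c}$ has half-length $c^2/(c^2-a^2)$. Shear $\xi$ by a multiple of $\theta\cdot z$ to centre this interval, and divide $\xi$ by $c$. The lattice becomes unimodular, and \eqref{sandwich} becomes
\[
\Big\{z\in(1\pm o(1))\cW_0,\ |\xi|\leq\frac{t\,|\theta\cdot z|}{c^2-a^2}\Big\}.
\]
The constant $\gamma_{m-1}$ is homogeneous under dilations of the body. So the induction hypothesis, applied to fixed dilates of $\cW_0$ close to $\cW_0$, gives
\[
\frac{t^mq(w)}{(\log X)^{m-1}}\to s^{m-1}(c^2-a^2)^m\,\gamma_{m-1}(\theta,\cW_0).
\]
Using $c+a$ and $c-a$ as coordinates,
\[
\int_{D_\rho}(c^2-a^2)^m\,da\,dc=\frac{(\rho/h)^{2m+2}}{2(m+1)^2}.
\]
Since $\int_0^1s^{m-1}ds=1/m$ and $d=2m+2$, dominated convergence yields $I(\rho)\sim\rho^d\gamma_m(e_{m+1},\cW)\,\phi_m(X)$.
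\end{proof}

\section{Extreme value laws}\label{secEVL}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) follows from \eqref{Wprops}, \eqref{kappa}, Lemma \ref{lemVW} and Proposition \ref{propFlat}.

For (ii), put $A_{T,Y}=e^{-Y}V(T)^{-1/n}\cT_T$. These sets decrease with $Y$, and $\omega(A_{T,Y})=e^{-nY}$. By \eqref{entry},
\[
f_T(Y):=\mu\{M_T\geq Y+\tfrac1n\log V(T)\}=\mu(\cH(A_{T,Y})).
\]
So \eqref{basic} gives
\begin{equation}\label{fT}
\frac1{1+e^{nY}}\leq f_T(Y)\leq e^{-nY},\qquad|f_T(Y)-f_T(Y')|\leq|e^{-nY}-e^{-nY'}|.
\end{equation}
In particular $M_T$ has no atoms. By the Arzel\`a--Ascoli theorem, every sequence has a subsequence along which $f_T$ converges. The limit is locally Lipschitz and decreases from $1$ to $0$, so it has the stated form.

For fixed $u\in U$, both $\cT_T$ and $\cT_Tu$ lie in $\cT_{T+|u|}$. Moreover $V(T+|u|)\sim V(T)$, by Lemma \ref{lemVW} and \eqref{Wprops}. Lemma \ref{lemChange} therefore transfers the limit from $\mu$ to every $\lambda\ll\mu$.

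For (iii), note that $g_T=T^{-r/n}a_T\in G$ and $T^{-r/n}\cT_T=(\cT_Ta_T^{-1})g_T$. By \eqref{entry}, the invariance of $\mu$, \eqref{basic} and Proposition \ref{propFlat},
\[
\mu\{M_T\geq Y+\tfrac rn\log T\}=\mu\big(\cH(e^{-Y}\cT_Ta_T^{-1})\big)\to\mu\big(\cH(e^{-Y}\cC)\big).
\]
Lemma \ref{lemChange} again allows us to replace $\mu$ by $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First take $W$ in place of $V$. The supremum is then attained. By \eqref{entry}, it is at least $Y+\frac1n\log\log(T/S)$ if and only if $x\in\cH(\cS)$. By Lemma \ref{lemUnion}, \eqref{basic} and absolute continuity,
\[
\lambda(\cH(\cS))-\lambda(\cH(A(S,T)))\to0.
\]
Proposition \ref{propPoisson} gives the limit. As the limit is continuous in $Y$, strict and non-strict inequalities are interchangeable.

Now let $\widetilde V$ be positive and non-decreasing, with $\widetilde V\sim V\sim W$. Given $\ve>0$, choose $t_0$ such that $|\log(\widetilde V(t)/W(t))|<\ve$ for $t\geq t_0$. For either normalisation, the supremum over $1\leq t\leq t_0$ is a finite function of $x$ that does not depend on $T$. It exceeds the growing threshold with probability tending to zero. Over $t\geq t_0$, the two suprema differ by at most $\ve$. Letting $\ve\to0$ proves the theorem for $\widetilde V$, and in particular for $V$.
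\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For \eqref{MSYaction}, the set $\cC$ of Proposition \ref{propFlat} is $\cC_1$. Multiplying $\xi$ by $e^{-(m+1)Y/k}$ and $(z,y)$ by $e^Y$ is a unimodular map that takes $e^{-Y}\cC_1$ to $\cC_X$, with $X=e^{-nY/k}$. This set is star-shaped, so a lattice avoids it if and only if it has no primitive point there. By \eqref{flatlaw}, the limit in the theorem equals $\Psi(e^{-nY/k})$. Now apply Proposition \ref{propTail}.
\end{proof}

\subsection{Logarithm laws}

The bounds \eqref{fT} also give the logarithm law for all unipotent groups, as a true limit and with an error term.

\begin{cor}
For every connected unipotent subgroup $U\neq\{1\}$ and $\mu$-almost every $x$,
\[
M_T(x)=\frac rn\log T+O(\log\log T)\qquad(T\to\infty).
\]
\end{cor}

\begin{proof}
By \eqref{fT}, the inequality $|M_{2^j}-\frac1n\log V(2^j)|>\frac2n\log j$ has probability at most $2j^{-2}$. Apply the Borel--Cantelli lemma, the monotonicity of $M_T$ in $T$, and $V(T)\asymp T^r$.
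\end{proof}

\end{document}
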